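\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tiling}{\mathcal{T}}
\newcommand{\ring}{\mathcal{R}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{A crystallographic restriction for non-periodic tilings:\\
$n$-fold rotational symmetry needs $\varphi(n)/2$ tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}

We study how many tiles are needed to produce a given rotational symmetry. We prove that a tiling of the plane with finite local complexity, uniform pattern frequencies and $n$-fold rotational symmetry has at least $\varphi(n)/2$ non-congruent tiles, where $\varphi$ is Euler's function. The tiles are arbitrary compact sets, no substitution or cut-and-project structure is assumed, and it is enough that the diffraction be symmetric. One tile therefore allows only the crystallographic orders: there is no $5$-fold analogue of the hat. The result extends to every dimension and to ergodic random tilings. We then determine exactly which sets of areas are compatible with $n$-fold symmetry, and find that the Planar Rosa tilings have the fewest possible tiles for infinitely many orders. We also prove that no polygon with $5$-fold symmetry tiles the plane, which settles for polygons the case of congruent tiles in a problem of Danzer, Gr\"unbaum and Shephard.

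The proofs lift an arbitrary tiling to a higher dimensional space, and express the volumes and frequencies of its tiles by one determinant over the ring $\R\otimes_\Q\R$.

\paragraph{Keywords:} $n$-fold symmetric tilings, crystallographic restriction, aperiodic monotile, quasicrystals, rhombus tilings, Galois conjugation

\tableofcontents

\section{Introduction}

A \emph{tiling} divides the plane into tiles that leave no gap and do not overlap. Two tiles have the same \emph{shape} when they are congruent, reflections being allowed. By the classical \emph{crystallographic restriction}, a rotation that preserves a lattice has order $1$, $2$, $3$, $4$ or $6$. The other orders are called forbidden, and their appearance in a diffraction picture is the best known sign of a quasicrystal \cite{BG}.

The tilings used to model quasicrystals share two properties. They have \emph{finite local complexity}: up to translations, there are finitely many patches of any given size. They also have \emph{uniform frequencies}: every patch occurs at about the same rate in all large regions. The second property separates a quasicrystal from a twinned crystal, in which several periodic sectors are arranged around a point.

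The Penrose tilings obtain a forbidden symmetry from two shapes. Kari and Lutfalla \cite{KL1} asked how much of this example can be carried over to other orders. Building on the Sub Rosa tilings of Kari and Rissanen \cite{KR}, they constructed the Planar Rosa tilings \cite{KL1,KL2}, which are substitution tilings and discrete planes with $2m$-fold symmetry. One feature is lost in these constructions, as it is in De Bruijn's multigrids: they use $\lfloor m/2\rfloor$ shapes instead of two. In the other direction, the hat and the spectre \cite{hat,spectre} show that one shape suffices for aperiodicity, but their tilings have only hexagonal symmetry.

This raises two questions. Can a single tile produce a forbidden symmetry? Can a bounded number of tiles produce every order? Our main result answers both in the negative.

\begin{theorem}\label{th:main}
Let $n\geq 3$, and let $\tiling$ be a tiling of the plane with finite local complexity and uniform frequencies. Suppose that $\tiling$ has local $n$-fold rotational symmetry, or only that the diffraction of some decoration of $\tiling$ has $n$-fold rotational symmetry. Then $\tiling$ contains $\varphi(n)/2$ tiles whose areas are linearly independent over $\Q$. In particular it has at least $\varphi(n)/2$ shapes.
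\end{theorem}

The classical restriction is the special case of a lattice of parallelograms. In Section~\ref{sec:restriction} we prove the statement in any dimension and for any ergodic random tiling. It shows for example that icosahedral symmetry needs two shapes, as many as in the usual tilings by rhombohedra.

The obstruction comes from the areas, and on the level of areas we have a complete answer: the rhombuses of the Planar Rosa tilings account for all possibilities.

\begin{theorem}\label{th:sharp}
Let $n\geq3$. Put $m=n$ if $n$ is odd and $m=n/2$ if $n$ is even. Consider the tilings of the plane with finite local complexity, uniform frequencies and local $n$-fold rotational symmetry.
\begin{enumerate}
\item Let $A$ be a finite set of positive numbers. There is such a tiling with all its tile areas in $A$ if and only if, for some $c>0$, each of the numbers $c\sin\frac{j\pi}{m}$, $0<j<m$, is a sum of elements of $A$ (repetitions allowed).
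\item The least number of different areas in such a tiling is $\varphi(n)/2$.
\item If $n$ is a prime, twice a prime, a power of two, or $12$, the least number of shapes is also $\varphi(n)/2$.
\end{enumerate}
\end{theorem}

So one shape gives exactly the crystallographic orders, and a second shape adds exactly $5$, $8$, $10$ and $12$. These are the forbidden orders observed in metallic quasicrystals. For the values of $n$ not listed in the third item, the first being $n=9$, we do not determine the least number of shapes. It lies between $\varphi(n)/2$ and $\lfloor m/2\rfloor$, two bounds whose ratio is $O(\log\log n)$.

One can also ask for the symmetry in the tiles themselves. This idea goes back to Kepler's drawings with pentagons, stars and decagons. Danzer, Gr\"unbaum and Shephard \cite{DGS} asked whether the plane can be tiled by tiles of bounded size, for instance congruent ones, that all have $5$-fold symmetry; see also \cite{Kap}. For polygons the same bound holds, now without any hypothesis on the tiling.

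\begin{theorem}\label{th:polygons}
If the plane is tiled by congruent copies of $k$ simple polygons, each of which has $n$-fold rotational symmetry, then $k\geq\varphi(n)/2$. In particular no polygon with $5$-fold rotational symmetry tiles the plane.
\end{theorem}

Here the polygons need not be convex, the tiling need not be edge-to-edge, and there may be infinitely many orientations. We leave open the $5$-fold problem for curved tiles and for two or more shapes.

Section~\ref{sec:settings} contains the definitions, including a lift for general tilings. Section~\ref{sec:example} shows the mechanism on the $5$-fold rhombuses. Theorem~\ref{th:main} then rests on two facts. The lift has an average slope, whose determinant records the volumes and frequencies of the tiles (Section~\ref{sec:slope}), and this slope commutes with the symmetries of the diffraction (Section~\ref{sec:restriction}). Theorems~\ref{th:sharp} and~\ref{th:polygons} are proved in Sections~\ref{sec:sharp} and~\ref{sec:polygons}. Three elementary lemmas are kept for the Appendices.

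Some related bounds are known. A $\Z$-module in the plane with $n$-fold symmetry has rank at least $\varphi(n)$ \cite{BG}. This does not bound the number of shapes, since the rotated copies of one tile can generate such a module. For a substitution tiling, the algebraic degree of the area expansion is at most the size of the substitution matrix. This gives the bound $\varphi(n)/2$ when the area expansion generates $\Q(\cos\frac{2\pi}{n})$; see Pautze \cite{Pau} for cyclotomic substitution tilings. That argument takes the irrationality of the expansion as an input, and says nothing about a rep-tile, whose area expansion is an integer.

Our tools have several sources. The lift is that of Levitov \cite{Lev}, in the general form of Lagarias' address map \cite{Lag}. For rhombus tilings, the frequencies of the tiles are known to be the Grassmann coordinates of the slope \cite{BF}, and a similar relation is used for square-triangle tilings \cite{OH}. The averaging in Section~\ref{sec:slope} is a concrete form of the Ruelle--Sullivan map of Kellendonk and Putnam \cite{KP} and of its compatibility with products. Applying $\Q$-linear maps and field automorphisms to a finite dissection is a method of Dehn \cite{Dehn} and Laczkovich \cite{Lac}. What we add is the volume formula for arbitrary tiles and its consequences for symmetry.

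\section{Settings}\label{sec:settings}

\paragraph{Tilings.}
A \emph{tile} is a compact subset of $\R^d$ with positive volume (Lebesgue measure), possibly carrying a label. It need not be connected or have a regular boundary. A \emph{tiling} is a set of tiles that cover $\R^d$ and pairwise intersect in sets of volume zero. A \emph{patch} is a finite subset of a tiling, and a \emph{pattern} is a patch up to translations. A \emph{prototile} is a tile up to translations.

A tiling has \emph{finite local complexity} if its tiles have bounded diameter and, for each $R$, it has finitely many patterns of diameter at most $R$. It then has finitely many prototiles, so each shape appears in finitely many orientations. The \emph{hull} of $\tiling$ is the compact space of tilings all of whose patterns appear in $\tiling$.

\paragraph{Frequencies.}
An \emph{ergodic random tiling} is a probability measure on the hull of a tiling of finite local complexity that is invariant and ergodic under translations. We write $\E$ for the expectation. By the pointwise ergodic theorem every pattern $P$ has a \emph{frequency} $\nu(P)$: almost surely, for every axis-parallel box $Q$,
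\begin{equation}\label{eq:freq}
\#\{\text{occurrences of $P$ in $RQ$}\}=\nu(P)\vol(RQ)+o(R^d)\qquad(R\to\infty).
\end{equation}
(Apply the theorem to rational boxes with a corner at the origin, then use inclusion-exclusion and approximation.) Throughout, $v_1,\dots,v_k$ are the different volumes of the tiles, and $\nu_i\geq0$ is the total frequency of the tiles of volume $v_i$. We have $\sum_i v_i\nu_i=1$.

A tiling has \emph{uniform frequencies} if, for each pattern, the number of its occurrences in $x+[0,R]^d$ divided by $R^d$ converges uniformly in $x$. Under finite local complexity this means that the hull has a unique invariant probability measure \cite{LMS}, which is then an ergodic random tiling. Primitive self-similar tilings of finite local complexity and regular cut-and-project tilings have uniform frequencies \cite{Sol,BG}.

\paragraph{Diffraction.}
A \emph{decoration} attaches to each prototile a finite set of points, called \emph{atoms}, with positive weights. In a tiling this produces a set $\Lambda$ of atoms with weights $w(x)$, where the weights of coinciding atoms are added and $w=0$ outside $\Lambda$. We require that, for some $r$, every closed ball of radius $r$ contains an atom. Since tiles can be labelled by their surroundings, atoms placed by any local rule are covered. Formula (\ref{eq:freq}) also holds for the atoms with a prescribed neighbourhood.

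The \emph{autocorrelation} of a decorated ergodic random tiling is the positive measure $\gamma$ given by
\begin{equation}\label{eq:auto}
\gamma(X)=\frac1{\vol B}\ \E\sum_{x\in\Lambda\cap B}\ \sum_{y\in\Lambda\cap(x+X)}w(x)w(y),
\end{equation}
where $B$ is any ball. It equals the usual volume-averaged autocorrelation of almost every tiling, and of every tiling in the hull if the frequencies are uniform. The \emph{diffraction} is the Fourier transform of $\gamma$ \cite[\S9]{BG}. An orthogonal map preserves the diffraction if and only if it preserves $\gamma$.

\paragraph{$n$-fold symmetric tilings.}
A tiling of the plane has \emph{local $n$-fold rotational symmetry} if its set of unlabelled patterns is invariant under the rotation by $\frac{2\pi}n$. This holds in particular when the symmetry is \emph{global}, that is, when such a rotation maps the tiling to itself.

Suppose that such a tiling has finite local complexity and uniform frequencies. The rotation preserves the hull of the unlabelled tiling, hence its unique invariant measure. If we put an atom of weight $1$ at the centre of mass of each tile, the rotation also preserves $\gamma$. So the first hypothesis in Theorem~\ref{th:main} implies the second.

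\paragraph{Lifting.}
Fix a decorated tiling of finite local complexity. Two atoms $x,y$ are joined by a chain of $O(|x-y|+1)$ atoms with steps of length at most $3r$, and only finitely many vectors occur as such steps. So the $\Q$-vector space $V\subset\R^d$ spanned by the differences of atoms has finite dimension. Let
\[W:=V\otimes_\Q\R,\qquad \hat z:=z\otimes1\quad(z\in V).\]
Concretely, if we choose a basis of $V$ with $N$ elements, then $W=\R^N$ and $\hat z$ is the list of the coordinates of $z$. We fix a norm on $W$.

In any tiling of the hull we choose an atom $x_0$, and we \emph{lift} each atom $x$ to $\hat x:=(x-x_0)\otimes 1$. The chains above give
\begin{equation}\label{eq:lip}
\|\hat x-\hat y\|\leq C|x-y|\qquad(x,y\in\Lambda)
\end{equation}
with one constant $C$ for the whole hull.

\section{The $5$-fold example}\label{sec:example}

This section only illustrates the method, and is not used in the proofs. Let $\zeta=e^{2\pi\imag/5}$, and take an edge-to-edge rhombus tiling with edges $\pm\zeta^j$ and vertices in $\Z[\zeta]$. Then $V=\Q(\zeta)$, and the lift of a vertex $x$ can be written $(x,x^*)\in\C^2$, where $*$ is the automorphism $\zeta\mapsto\zeta^2$.

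The map $x\mapsto x^*$ sends each tile to a rhombus with a signed area:
\begin{center}
\begin{tabular}{l|c|c|c}
tile & edges & area & signed area of the image\\ \hline
wide & $\zeta^j,\ \zeta^{j+1}$ & $\sin\frac{2\pi}5$ & $\sin\frac{\pi}5$\\[2pt]
narrow & $\zeta^j,\ \zeta^{j+2}$ & $\sin\frac{\pi}5$ & $-\sin\frac{2\pi}5$
\end{tabular}
\end{center}

If the frequencies are uniform, then $x^*=\alpha x+\beta\bar x+o(|x|)$ for some constants $\alpha,\beta$. If the tiling also has local $5$-fold symmetry, this linear map must turn multiplication by $\zeta$ into multiplication by $\zeta^2$, which forces $\alpha=\beta=0$. The boundary of a square patch of size $R$ is then sent to a curve of length $O(R)$ and diameter $o(R)$, which encloses a signed area $o(R^2)$. Hence
\[\nu_{\text{wide}}\sin\tfrac\pi5-\nu_{\text{narrow}}\sin\tfrac{2\pi}5=0 .\]
The conjugate areas have to cancel, and one shape cannot cancel itself.

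In general the tiles have no vertices and there is no number field in sight. We replace $*$ by all the $\Q$-linear maps of $\R$ at once, and apply them to the volumes.

\section{The slope and the volume formula}\label{sec:slope}

In this section and the next we fix a decorated ergodic random tiling of $\R^d$. Its lift need not be a discrete plane, but it stays at a sublinear distance from a plane.

\begin{lemma}[Slope]\label{lem:slope}
There is a linear map $L:\R^d\to W$ such that, almost surely,
\[\|\hat x-Lx\|=o(|x|)\qquad(x\in\Lambda,\ |x|\to\infty).\]
\end{lemma}

\begin{proof}
Take a smooth compactly supported function $\psi\geq0$ that is positive on the closed ball of radius $r$. Define
\[\rho_x(y):=\frac{\psi(y-x)}{\sum_{x'\in\Lambda}\psi(y-x')},\qquad \Phi(y):=\sum_{x\in\Lambda}\rho_x(y)\,\hat x .\]
By (\ref{eq:lip}), $\Phi(x)-\hat x$ is bounded on $\Lambda$. Since $\sum_x\rho_x=1$, for any atom $x$ the derivative of $\Phi$ can be written
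\[D\Phi=\sum_{x'\in\Lambda}(\hat x'-\hat x)\,D\rho_{x'} .\]
So $D\Phi$ is bounded, and the linear map $L_x:=\int\rho_x(y)D\Phi(y)\,dy$ depends only on the atoms within a fixed distance of $x$, up to translations. There are finitely many such neighbourhoods. Let $L$ be the sum of the corresponding maps $L_x$, weighted by the frequencies of the neighbourhoods. By (\ref{eq:freq}), almost surely, for every box $Q$,
\[\int_{RQ}D\Phi=\sum_{x\in\Lambda\cap RQ}L_x+O(R^{d-1})=\vol(RQ)\,L+o(R^d).\]
The maps $\Phi_R(y):=\Phi(Ry)/R$ are uniformly Lipschitz, and $\Phi_R(0)\to0$. By Lemma~\ref{lem:minors}, the derivative of any limit of these maps has mean $L$ on every box, so the limit is $L$. By the Arzel\`a--Ascoli theorem, $\Phi_R\to L$ uniformly on the unit ball. This is the claim.
\end{proof}

We call $L$ the \emph{slope}. Let $\ring$ be the commutative ring $\R\otimes_\Q\R$. We have
\[W\subset\R^d\otimes_\Q\R=\ring^d,\]
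where the real scalars of $W$ act on the second factor. So we can regard $L$ as the $d\times d$ matrix over $\ring$ with columns $Le_1,\dots,Le_d$, where $e_1,\dots,e_d$ is the standard basis.

\begin{proposition}[Volume formula]\label{prop:volume}
In the ring $\ring$ we have
\[\det L=\sum_{i=1}^k v_i\otimes\nu_i .\]
\end{proposition}

\begin{proof}
For a $\Q$-linear map $f:\R\to\Q$, define $\tilde f:\ring\to\R$ by $\tilde f(a\otimes b)=f(a)b$. These maps separate the points of $\ring$. So we fix $f$ and prove that
\begin{equation}\label{eq:goal}
\tilde f(\det L)=\sum_i f(v_i)\,\nu_i .
\end{equation}
The formula $\omega(w_1,\dots,w_d):=\tilde f(\det(w_1,\dots,w_d))$ defines an alternating $\R$-multilinear form on $W$. For $z_1,\dots,z_d\in V$ it satisfies
\[\omega(\hat z_1,\dots,\hat z_d)=f(\det(z_1,\dots,z_d)).\]
We fix a tiling for which (\ref{eq:freq}) and Lemma~\ref{lem:slope} hold, and compute the integral of $\omega$ over a large piece of its lift in two ways.

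Triangulate the unit cubes of $\Z^d$ periodically, without new vertices. For each $z\in\Z^d$ choose an atom $p(z)$ within distance $r$ of $z$, and let $\hat p(z)$ be its lift. Extend $p:\R^d\to\R^d$ and $\hat p:\R^d\to W$ affinely on each simplex. For a simplex $s$ with positively ordered vertices $z_0,\dots,z_d$, let
\[a(s):=\tfrac1{d!}\det\big(p(z_1)-p(z_0),\dots,p(z_d)-p(z_0)\big)\]
be the signed volume of $p(s)$, and let $\varepsilon(s)\in\{-1,0,1\}$ be its sign. The pull-back of $\omega$ satisfies $\int_s\hat p^{\,*}\omega=f(a(s))$.

The map $\hat p$ is Lipschitz by (\ref{eq:lip}), and $\hat p(Ry)/R\to Ly$ locally uniformly by Lemma~\ref{lem:slope}. So, for integers $R\to\infty$, Lemma~\ref{lem:minors} gives
\begin{equation}\label{eq:first}
R^{-d}\sum_{s\subset[0,R]^d}f(a(s))\ \longrightarrow\ \omega(Le_1,\dots,Le_d)=\tilde f(\det L).
\end{equation}

We now compare the simplices with the tiles. The map $p$ is at a bounded distance from the identity, so it is proper and has degree one. This means that $\sum_s\varepsilon(s)\mathbf 1_{p(s)}=1$ almost everywhere. For a tile $T$ put $a(s,T):=\varepsilon(s)\vol(p(s)\cap T)$. Then
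\[\sum_T a(s,T)=a(s),\qquad \sum_s a(s,T)=\vol T .\]
The number $a(s,T)$ vanishes unless $s$ and $T$ are within a bounded distance. So both sums have a bounded number of non-zero terms, and we can apply $f$ to them term by term. Moreover $p(s)$ is the convex hull of a set of atoms of bounded diameter. By finite local complexity there are, up to translations, finitely many intersecting pairs $(p(s),T)$. Hence $a(s,T)$ takes finitely many values, and $f(a(s,T))$ is bounded, although $f$ is not continuous.

It follows that
\[\sum_{s\subset[0,R]^d}f(a(s))=\sum_{T\subset[0,R]^d}f(\vol T)+O(R^{d-1}),\]
because the two sides involve the same pairs $(s,T)$, except for $O(R^{d-1})$ pairs near the boundary of the cube. By (\ref{eq:freq}) the right side is $R^d\sum_if(v_i)\nu_i+o(R^d)$. Together with (\ref{eq:first}) this proves (\ref{eq:goal}).
\end{proof}

\section{The crystallographic restriction}\label{sec:restriction}

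A real matrix $g=(g_{ij})$ gives two matrices over $\ring$, namely $g\otimes1:=(g_{ij}\otimes1)$ and $1\otimes g:=(1\otimes g_{ij})$.

\begin{lemma}[Symmetries of the slope]\label{lem:symmetry}
If $g\in O(d)$ preserves the diffraction, then
\[(g\otimes1)\,L=L\,(1\otimes g).\]
\end{lemma}

\begin{proof}
Multiplication by $g\otimes1$ is an $\R$-linear map $\hat g$ from $W$ to the finite dimensional space $(V+gV)\otimes_\Q\R$, to which we extend the norm of $W$. The $j$th column of $L(1\otimes g)$ is $L(ge_j)$. So we have to show that $\hat gLu=Lgu$ for every $u\in\R^d$.

Let $X_R$ be the closed ball with centre $Ru$ and radius $r$. Every translate of $X_R$ contains an atom, so by (\ref{eq:auto}) $\gamma(X_R)$ is bounded below by a positive constant. Also by (\ref{eq:auto}),
\[\int_{X_R}\|\hat z-Lz\|\,d\gamma(z)=\frac1{\vol B}\,\E\sum_{x,y}w(x)w(y)\,\|\hat y-\hat x-L(y-x)\|,\]
where $x\in\Lambda\cap B$ and $y\in\Lambda\cap(x+X_R)$. The sum has a bounded number of terms. It is $O(R)$ uniformly on the hull by (\ref{eq:lip}), and it is almost surely $o(R)$ by Lemma~\ref{lem:slope}. By dominated convergence,
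\begin{equation}\label{eq:mean1}
\int_{X_R}\|\hat z-Lz\|\,d\gamma(z)=o(R).
\end{equation}

The same holds for the ball $gX_R$. The measure $\gamma$ is invariant under $g$, so for $z$ in its support we have $gz\in V$ and $\widehat{gz}=\hat g\hat z$. A change of variables gives
\begin{equation}\label{eq:mean2}
\int_{X_R}\|\hat g\hat z-Lgz\|\,d\gamma(z)=o(R).
\end{equation}
By (\ref{eq:mean1}) and (\ref{eq:mean2}), the integral of $\|\hat gLz-Lgz\|$ over $X_R$ is $o(R)$. On $X_R$ this function equals $R\,\|\hat gLu-Lgu\|+O(1)$. Since $\gamma(X_R)$ is bounded below, $\hat gLu=Lgu$.
\end{proof}

We can now prove the general form of our main result.

\begin{theorem}\label{th:general}
Consider a decorated ergodic random tiling of $\R^d$. Let $G\subset O(d)$ be a group that preserves its diffraction, and let $F$ be the field generated by the traces of the elements of $G$.
\begin{enumerate}
\item The volumes of the tiles span a $\Q$-vector space of dimension at least $[F:\Q]$.
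\item For every finite set $S$ of positive elements of $F$, there is $c>0$ such that each number $ct$, $t\in S$, is a sum of volumes of tiles.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g\in G$. Multiply the identity of Lemma~\ref{lem:symmetry} on the left by the adjugate matrix of $L$:
\[\adj(L)\,(g\otimes1)\,L=\det L\cdot(1\otimes g).\]
Take traces. Since $\ring$ is commutative and $L\adj(L)=\det L\cdot I$, we get
\[(\tr g\otimes1)\det L=(1\otimes\tr g)\det L .\]
The real numbers $t$ with $(t\otimes1)\det L=(1\otimes t)\det L$ form a field, because they are closed under sums, products and inverses. So this field contains $F$, and by Proposition~\ref{prop:volume}
\begin{equation}\label{eq:balanced}
\sum_i tv_i\otimes\nu_i=\sum_i v_i\otimes t\nu_i\qquad\text{for all }t\in F .
\end{equation}

We may assume that $1\in S$. By Lemma~\ref{lem:rational} there is a $\Q$-linear map $\ell:\R\to\Q$ that is positive on all the non-zero numbers $t\nu_i$ with $t\in S$. Multiplying $\ell$ by an integer, we make these values integers. Put $c:=\sum_i\ell(\nu_i)v_i$. It is positive because the $\nu_i$ are not all zero. Applying $\ell$ to the second factor in (\ref{eq:balanced}) gives
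\[ct=\sum_i\ell(t\nu_i)\,v_i\qquad\text{for all }t\in F .\]
So the span of the volumes contains $cF$, which is the first claim. For $t\in S$ the coefficients are non-negative integers, which is the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
As explained in Section~\ref{sec:settings}, under either hypothesis we have a decorated ergodic random tiling whose diffraction is preserved by the rotation by $\frac{2\pi}n$. The trace of this rotation is $2\cos\frac{2\pi}n$, which has degree $\varphi(n)/2$ over $\Q$.
\end{proof}

In $\R^3$ the same bound holds for an $n$-fold axis, since the trace is $1+2\cos\frac{2\pi}n$. In particular, tiles of commensurable volumes never produce an icosahedral diffraction.

When the bound is attained, the volumes determine the frequencies.

\begin{proposition}[Case of equality]\label{prop:equality}
In Theorem~\ref{th:general}, suppose that the number $k$ of different volumes equals $[F:\Q]$. Then the numbers $v_i/v_1$ form a basis of $F$, and
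\[\sum_{i=1}^k\sigma(v_i/v_1)\,\nu_i=0\]
for every embedding $\sigma:F\to\C$ other than the inclusion.
\end{proposition}

\begin{proof}
The span of the volumes contains $cF$ and has dimension at most $k$, so it equals $cF=v_1F$. Apply the map $v\otimes b\mapsto\sigma(v/v_1)\,b$ to (\ref{eq:balanced}). The sum $\Sigma$ in the statement then satisfies $\sigma(t)\Sigma=t\Sigma$ for all $t\in F$, so $\Sigma=0$.
\end{proof}

For two shapes and a forbidden order, $v_2/v_1$ is therefore a quadratic irrational whose conjugate is $-\nu_1/\nu_2$. This recovers the familiar frequency ratios $\frac{1+\sqrt5}2$, $\sqrt2$ and $\frac4{\sqrt3}$ of the Penrose, Ammann--Beenker and square-triangle tilings from the areas alone.

Let us comment on the two hypotheses of Theorem~\ref{th:main}.
\begin{itemize}
\item An isosceles triangle with apex angle $\frac{2\pi}n$ tiles a sector of that angle, and $n$ such sectors fill the plane. This twinned crystal has one shape, finite local complexity and global $n$-fold symmetry. So the hypothesis on the frequencies cannot be dropped.
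\item The pinwheel tiling has one shape and a circularly symmetric diffraction \cite{MPS}. Its tiles have infinitely many orientations. So finite local complexity up to translations cannot be replaced by finite local complexity up to isometries.
\end{itemize}

\section{Tilings with the fewest tiles}\label{sec:sharp}

In this section we prove Theorem~\ref{th:sharp}. For $n\in\{3,4,6\}$ the numbers $\sin\frac{j\pi}m$ are all equal, and the regular tilings give all three items. So we assume that $\varphi(n)>2$, and then $m\geq4$. Let
\[F:=\Q(\cos\tfrac{2\pi}n)=\Q(\cos\tfrac\pi m).\]
The ratios $\sin\frac{j\pi}m/\sin\frac\pi m$, $0<j<m$, are positive. They lie in $F$, being values of Chebyshev polynomials at $\cos\frac\pi m$.

\paragraph{The rhombus tiling.}
Let $\tiling_m$ be the Planar Rosa tiling \cite{KL1,KL2}. It is an edge-to-edge tiling by unit rhombuses with edge directions $e^{\imag j\pi/m}$, it has global $2m$-fold rotational symmetry, and it is a uniformly recurrent fixed point of a primitive substitution. Such a tiling is mutually locally derivable with a self-similar tiling \cite{PS}, so it has uniform frequencies \cite{Sol}. It has $\lfloor m/2\rfloor$ shapes, with areas $\sin\frac{j\pi}m$, and $n$ divides $2m$.

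\begin{proof}[Proof of Theorem \ref{th:sharp}]
(1) The condition is necessary by the second item of Theorem~\ref{th:general}, applied to the ratios of sines above.

Conversely, suppose that it holds. Scale $\tiling_m$ so that its rhombuses have areas $4c\sin\frac{j\pi}m$. For each shape fix a list of elements of $A$ with sum $c\sin\frac{j\pi}m$. Cut every rhombus along its diagonals into four triangles of equal area. Then cut each of these, by segments from the centre of the rhombus, into triangles whose areas in counterclockwise order are those of the list. This rule is local and commutes with translations and rotations. So the new tiling inherits finite local complexity, uniform frequencies and global $n$-fold symmetry. All its areas are in $A$.

(2) The lower bound is Theorem~\ref{th:main}. The numbers $\sin\frac{j\pi}m$ lie in the $\Q$-vector space $F\sin\frac\pi m$, of dimension $\varphi(n)/2$. By Lemma~\ref{lem:basis} they are sums of elements of a set $A$ of $\varphi(n)/2$ positive numbers, and we apply the first item.

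(3) If $n=p$ or $n=2p$ for an odd prime $p$, then $\tiling_m$ has $(p-1)/2=\varphi(n)/2$ shapes. If $n$ is a power of two, it has $n/4=\varphi(n)/2$ shapes. For $n=12$, Schlottmann's substitution tilings by squares and equilateral triangles have uniform frequencies and local $12$-fold symmetry \cite[\S6.3]{BG}.
\end{proof}

In particular, the Planar Rosa tiling with $2m$-fold symmetry has the fewest possible shapes whenever $m$ is a prime or a power of two.

\section{Tilings by symmetric polygons}\label{sec:polygons}

In this section we prove Theorem~\ref{th:polygons}. There is no longer any hypothesis of finite local complexity, of ergodicity, or of symmetry of the tiling. The symmetry of the tiles replaces all three.

Let the plane be tiled by congruent copies of simple polygons $P_1,\dots,P_k$, each with $n$-fold rotational symmetry. We may assume that they are pairwise non-congruent and that $\varphi(n)>2$. Put $\zeta:=e^{2\pi\imag/n}$. A \emph{vertex} is a corner of some tile. The vertices cut the sides of the tiles into \emph{edges}. This gives a connected, locally finite plane graph whose faces are the tiles.

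We place the tiling and each $P_i$ so that they have a horizontal side. Let $H$ be the subgroup of the unit circle generated by $-1$, $\zeta$ and the directions of the sides of the $P_i$. It is finitely generated. If one side of a tile has its direction in $H$, then all its sides do. Any two tiles are joined by a chain of tiles that share edges, so all the edges have directions in $H$.

\paragraph{Twisted lifts.}
We call a homomorphism $\chi$ from $H$ to the unit circle \emph{admissible} if $\chi(-1)=-1$ and $\chi(\zeta)\neq1$. Take such a $\chi$ and a $\Q$-linear map $f:\R\to\R$. To an oriented edge with vector $tu$, where $t>0$ and $u\in H$, we assign the complex number $f(t)\chi(u)$. It changes sign when the edge is reversed, and it is additive along a side.

The sum of these numbers around a tile is zero. Indeed, the symmetry of the tile permutes its sides, so the sum is unchanged when it is multiplied by $\chi(\zeta)$. Hence the numbers are the increments of a function $\Phi_{f,\chi}$ on the vertices. We extend it affinely along the edges.

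Suppose that $f(t)/t$ is bounded on the set of edge lengths. On the boundary of a simple polygon, arc length and Euclidean distance are comparable. So $\Phi_{f,\chi}$ is Lipschitz on the boundary of each tile, with a uniform constant. We extend it over each tile with a uniform Lipschitz constant, and obtain a Lipschitz map $\Phi_{f,\chi}:\C\to\C$.

\begin{lemma}[Mixed areas]\label{lem:mixed}
Let $\Phi=\Phi_{f,\chi}$ and $\Psi=\Phi_{f,\chi'}$ be two such maps, with the same $f$. Let $T$ be a tile with sides $t_1u_1,t_2u_2,\dots$ in counterclockwise order. Then
\begin{equation}\label{eq:mixed}
\int_Td\Phi\wedge d\Psi=\frac12\sum_{p<q}f(t_p)f(t_q)\big(\chi(u_p)\chi'(u_q)-\chi(u_q)\chi'(u_p)\big).
\end{equation}
This number is zero if $\chi(\zeta)\chi'(\zeta)\neq1$. If $\chi'=\bar\chi$, it depends only on the shape of $T$.
\end{lemma}

\begin{proof}
By Stokes' formula the integral equals $\frac12\oint_{\partial T}(\Phi\,d\Psi-\Psi\,d\Phi)$. Along a side of direction $u$, the point $(\Phi,\Psi)$ moves on a real line of $\C^2$ with direction $(\chi(u),\chi'(u))$. So the contribution of the side depends only on its endpoints, and not on the vertices inside it. Adding these contributions gives (\ref{eq:mixed}).

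The left side of (\ref{eq:mixed}) does not depend on which side of $T$ is numbered first. By the symmetry of $T$, replacing each $u_p$ by $\zeta u_p$ only changes that choice. It also multiplies the right side by $\chi(\zeta)\chi'(\zeta)$. This gives the second claim.

Now let $\chi'=\bar\chi$. The bracket in (\ref{eq:mixed}) becomes $\chi(u_p/u_q)-\chi(u_q/u_p)$, which is unchanged by a rotation of $T$. A reflection inverts the ratios $u_p/u_q$ and reverses the order of the sides, and these two changes of sign cancel.
\end{proof}

We first use the twisted lifts to rule out long lines along which the tiles could slide.

\begin{lemma}\label{lem:lengths}
The edges of the tiling have finitely many different lengths.
\end{lemma}

\begin{proof}
Since $\varphi(n)>2$, there is an odd integer $a$ coprime to $n$ with $a\not\equiv\pm1\pmod n$. Take $f=\id$ and $\chi(u)=u^a$, and let $\Phi=\Phi_{\id,\chi}$. The maps $z$ and $\bar z$ are the twisted lifts for $f=\id$ and $\chi'(u)=u^{\pm1}$. By Lemma~\ref{lem:mixed},
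\[\int_Td\Phi\wedge dz=\int_Td\Phi\wedge d\bar z=0\]
for every tile $T$. This says that $\int_TD\Phi=0$. So for a fixed box $Q$, the integral of $D\Phi$ over $x+RQ$ is $O(R)$, uniformly in $x$.

Suppose that the graph of the tiling contains straight segments between vertices $x_j$ and $y_j$, with lengths $R_j\to\infty$. The maps $z\mapsto(\Phi(x_j+R_jz)-\Phi(x_j))/R_j$ are uniformly Lipschitz and vanish at $0$. The derivative of any limit has mean zero on every box, so these maps tend to $0$ locally uniformly. But $|\Phi(y_j)-\Phi(x_j)|=R_j$ by the definition of $\Phi$, a contradiction.

So the maximal straight segments of the graph have bounded length. On its left, such a segment is divided into whole sides of tiles, and likewise on its right. Every vertex on the segment is an endpoint of one of these sides. So the distance from a vertex to an end of the segment is a bounded sum of side lengths of the $P_i$. There are finitely many such sums.
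\end{proof}

We can now replace the lengths by rational numbers and the directions by roots of unity, so that Galois conjugation is available.

\begin{proof}[Proof of Theorem \ref{th:polygons}]
By Lemma~\ref{lem:rational}, choose a $\Q$-linear map $f:\R\to\Q$ that is close to the identity on the side lengths of the $P_i$. By Lemma~\ref{lem:lengths}, $f(t)/t$ is bounded on the edge lengths. Write $H$ as the product of its torsion subgroup and a free abelian group. Let $\chi$ be the identity on the torsion subgroup, and let it send each free generator to a nearby root of unity.

The image of $\chi$ is the group of the $M$th roots of unity, for some even multiple $M$ of $n$. For each unit $a$ modulo $M$, the homomorphism $\chi^a$ is admissible. Put $\Phi_a:=\Phi_{f,\chi^a}$, and define $\beta(a)\in\C^k$ by
\[\beta_i(a):=\int_Td\overline{\Phi_a}\wedge d\Phi_a ,\]
where $T$ is any tile congruent to $P_i$. (We discard the polygons that are not used.) Formula (\ref{eq:mixed}) gives two facts.
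\begin{itemize}
\item The number $\beta_i(1)/2\imag$ is real. It is close to the area of $P_i$, which is its value when $f$ and $\chi$ are the identity. We choose the approximations so that it is positive for all $i$.
\item The entries of $\beta(a)$ lie in the $M$th cyclotomic field $K$. The automorphism $\sigma_b$ of $K$ that raises the roots of unity to the power $b$ satisfies $\sigma_b(\beta(a))=\beta(ab)$.
\end{itemize}

Next we pass to large scales. Let $\nu_{i,R}(z)$ be $1/\vol P_i$ if $Rz$ lies in a copy of $P_i$, and $0$ otherwise. Choose a sequence $R\to\infty$ along which every $\Phi_a(Rz)/R$ converges locally uniformly to a Lipschitz map $\Gamma_a$, and every $\nu_{i,R}$ converges weakly-$*$ in $L^\infty$ to a function $\nu_i\geq0$. Then $\sum_i\nu_i\vol P_i=1$ almost everywhere.

Add up the identities of Lemma~\ref{lem:mixed} over the tiles in a box $RQ$. The tiles that meet the boundary contribute $O(R)$. Divide by $R^2$ and apply Lemma~\ref{lem:minors}. Since $Q$ is arbitrary, we find that almost everywhere
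\begin{align}
d\overline{\Gamma_a}\wedge d\Gamma_a&=\Big(\sum_i\nu_i\,\beta_i(a)\Big)\,dx\wedge dy&&\text{for all }a,\label{eq:lim1}\\
d\Gamma_a\wedge d\Gamma_1&=d\Gamma_a\wedge d\overline{\Gamma_1}=0&&\text{for }a\not\equiv\pm1\pmod n.\label{eq:lim2}
\end{align}
Fix a point at which all these relations hold. There $\sum_i\nu_i\beta_i(1)\neq0$. So by (\ref{eq:lim1}), $d\Gamma_1$ and $d\overline{\Gamma_1}$ form a basis of the complex-valued linear forms on $\R^2$. For $a\not\equiv\pm1\pmod n$, (\ref{eq:lim2}) then gives $d\Gamma_a=0$, and (\ref{eq:lim1}) gives $\sum_i\nu_i\beta_i(a)=0$.

Hence $\beta(1)$ is not a $K$-linear combination of the vectors $\beta(a)$ with $a\not\equiv\pm1\pmod n$. Applying $\sigma_b$, we see that $\beta(b)$ is not a $K$-linear combination of the vectors $\beta(a)$ with $a\not\equiv\pm b\pmod n$. Every unit modulo $n$ lifts to a unit modulo $M$. Choose one such lift $b$ for each of the $\varphi(n)/2$ units modulo $n$ up to sign. The corresponding vectors $\beta(b)\in K^k$ are linearly independent, so $k\geq\varphi(n)/2$.
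\end{proof}

\appendix
\section*{Appendices}

The first lemma is the classical weak continuity of minors, due to Morrey and Reshetnyak. We include its short proof.

\begin{lemma}[Limits of Lipschitz maps]\label{lem:minors}
Let $W$ be a finite dimensional real vector space. Let $u_j:\R^d\to W$ be uniformly Lipschitz maps that converge locally uniformly to $u$. Then for every box $Q$ and every real or complex alternating $d$-linear form $\omega$ on $W$,
\[\int_QDu_j\to\int_QDu\qquad\text{and}\qquad\int_Qu_j^*\omega\to\int_Qu^*\omega .\]
\end{lemma}

\begin{proof}
The first limit holds because the integral of a partial derivative over $Q$ is the difference of the integrals of the map over two faces.

For the second, we may assume that $\omega$ is the wedge product of $d$ coordinates. If $a_1,\dots,a_d$ are Lipschitz functions and $\theta$ is smooth with compact support, then
\[\int\theta\,da_1\wedge\dots\wedge da_d=-\int a_1\,d\theta\wedge da_2\wedge\dots\wedge da_d .\]
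This is Stokes' formula for smooth functions, and it extends to Lipschitz functions by mollification. Now replace the coordinates of $u_j$ by those of $u$, one at a time. By this formula, each replacement changes $\int\theta\,u_j^*\omega$ by at most a constant times the supremum of $\|u_j-u\|$ on the support of $\theta$. So $\int\theta\,u_j^*\omega\to\int\theta\,u^*\omega$. The forms $u_j^*\omega$ are uniformly bounded, so we can let $\theta$ tend to $\mathbf 1_Q$ in $L^1$.
\end{proof}

\begin{lemma}[Rational approximation]\label{lem:rational}
For every finite set $X\subset\R$ and every $\epsilon>0$, there is a $\Q$-linear map $f:\R\to\Q$ with $|f(t)-t|<\epsilon$ for all $t\in X$.
\end{lemma}

\begin{proof}
Choose a basis of the $\Q$-span of $X$, and send each basis element to a close enough rational number. Extend $f$ by zero on a complementary subspace.
\end{proof}

\begin{lemma}[Positive bases]\label{lem:basis}
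Let $U\subset\R$ be a $\Q$-vector space of dimension $h$, and let $a_1,\dots,a_s\in U$ be positive. There are positive numbers $b_1,\dots,b_h\in U$ such that each $a_j$ is a combination of the $b_i$ with positive integer coefficients.
\end{lemma}

\begin{proof}
Let $U^*$ be the real vector space of $\Q$-linear maps $U\to\R$. The maps that are positive on all the $a_j$ form an open cone, which contains the inclusion $\iota$. Take a small simplex around $\iota$ in an affine hyperplane that misses $0$. Its vertices $\lambda_1,\dots,\lambda_h$ lie in the cone and form a basis of $U^*$ in which $\iota$ has positive coordinates.

These conditions are open, so we can take the $\lambda_i$ with rational values. After scaling them, all the numbers $\lambda_i(a_j)$ are positive integers. Let $b_1,\dots,b_h$ be the dual basis of $U$. Then $a_j=\sum_i\lambda_i(a_j)b_i$. Finally $b_i=\iota(b_i)$ is the $i$th coordinate of $\iota$, so it is positive.
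\end{proof}

\end{document}
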